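# Ordering kinetics of the long-range p-voter model: an exact sum rule and the breakdown of Ising universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $p$-voter model a spin adopts the majority state of $p$ others, drawn at distance $r$ with probability $P(r)\propto r^{-\alpha}$. From simulations of the interface density $\rho$ and of the autocorrelation function $A$, the one-dimensional model has been assigned to the class of the low-temperature long-range Ising model for every $p\ge3$. We prove that this is false whenever $1<\alpha\le 1+1/\lceil p/2\rceil$. The proof rests on a sum rule for $\rho$, valid in any dimension without closure or scaling assumptions. In that range the Ising decay of $\rho$ is incompatible both with the Ising growth law and with the Ising decay of $A$. The threshold $p^*=3$ must therefore be replaced by $p^*(\alpha)\ge2\lfloor1/(\alpha-1)\rfloor+1$, which diverges as $\alpha\to1^+$. A scaling argument predicts that $\rho$ saturates our bound, with an exponent that depends on $p$.

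## I. Introduction

When each element of a large system interacts with all the others, it is tempting to replace the full interaction by a small random sample of it. The sampled model is cheaper to simulate, and universality suggests that little is lost at large scales. However, a small sample is occasionally dominated by very distant elements. Whether such rare events matter has to be settled by a calculation.

The $p$-voter model (pVM) of Corberi, dello Russo and Smaldone [1] is a clean setting for this question. Each spin polls $p$ others, chosen with probability $P(r)\propto r^{-\alpha}$, and follows their majority. For $p=1,2$ this is the long-range voter model (VM), while for $p\to\infty$ the poll measures the local field of the long-range Ising model (IM). The main conclusion of Ref. [1], restated in the review [2], is that in one dimension the pVM orders like the IM at small positive temperature for all finite $p\ge p^*=3$. For $1<\alpha<2$ this means

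$$\rho(t)\propto t^{-1/\alpha},\qquad A(t,t')\propto t^{-1/(2\alpha)}\quad(t'\text{ fixed}).\tag{1}$$

The evidence is numerical, and the only value simulated in this range was $\alpha=3/2$.

In this paper we study the problem analytically, for every $p$. In $d$ dimensions the relevant parameter turns out to be

$$\theta=m\sigma,\qquad m=\lceil p/2\rceil,\qquad\sigma=\alpha-d.\tag{2}$$

We prove that for $\theta<1$ the interface density is at least of order $L^{-\theta}$, where $L$ is the correlation length. This is far larger than the Ising value $1/L$, and for $\theta=1$ an excess factor $\ln L$ remains. We then bound $A$ in terms of $\rho$ alone. That bound shows, with no assumption on $L(t)$, that **the two laws (1) cannot both hold when $\theta\le1$**. The simulated case $p=3$, $\alpha=3/2$ lies exactly on the boundary $\theta=1$.

The mechanism is the reversal of spins deep inside domains. Its closest antecedent is the observation of Corberi and Castellano [3] that such spins make $1/\rho$ much smaller than $L$ in the solvable VM. Related punctures were discussed for the persistent voter model, as a source of finite-size effects [4]. Algebraic tails of domain walls are also familiar from continuum theories [5]. Our bound on $A$ builds on the inequality of Fisher and Huse [6] and of Yeung, Rao and Desai [7], which we combine with an idea from the analysis of Boolean functions [8]. To our knowledge, no exact constraint on the exponents of the pVM with $p\ge3$ was available before.

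Section II defines the model, and Sec. III recalls the behavior of the IM and the VM. The exact results are in Sec. IV. Section V gives a heuristic scaling picture, and Sec. VI concludes. Two auxiliary proofs are placed in the appendices.

## II. Models

Spins $S_i=\pm1$ occupy the sites of $\mathbb Z^d$. Our main interest is $d=1$, but we keep $d$ general where this costs nothing. For $r\ne0$ let

$$P(r)=|r|^{-\alpha}/Z,\qquad\alpha=d+\sigma,\quad\sigma>0,$$

where $Z$ normalizes $P$. Then $\sum_{|r|\ge R}P(r)$ is of order $R^{-\sigma}$ for $R\ge1$.

Each spin is updated at unit rate. It draws $p$ independent displacements from $P$ and takes the majority state of the spins found there, with ties decided by a fair coin. For $d=1$ this is the dynamics of Ref. [1], with time in Monte Carlo steps and the thermodynamic limit taken first, as prescribed there. It defines a Markov process by the standard construction [9].

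The models with $p=2m$ and $p=2m-1$ have identical rates. Indeed, if one of $2m$ polled spins is discarded at random, a strict majority survives and a tie is broken fairly. This fact is known for majority protocols (see, e.g., [10]), and Ref. [1] found it for $m=1$. From now on we take $p=2m-1$.

A single draw disagrees with $S_i$ with probability

$$\epsilon_i=\sum_rP(r)\,\mathbf 1[S_{i+r}\ne S_i].$$

The flip rate $w_i\le1$ of $S_i$ is the probability that at least $m$ draws disagree with it. It suffices that the first $m$ do so, and it is necessary that some set of $m$ does. Hence

$$\epsilon_i^{\,m}\le w_i\le\binom{2m-1}{m}\epsilon_i^{\,m}.\tag{3}$$

We consider translation-invariant initial ensembles. The *disordered* ensemble is the one with independent, unbiased spins. The observables are

$$D(r,t)=\mathrm{Prob}[S_0(t)\ne S_r(t)]=\tfrac12\big[1-\langle S_0(t)S_r(t)\rangle\big],$$

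$$\rho(t)=D(e,t),\qquad w(t)=\langle w_0\rangle,\qquad A(t,t')=\langle S_0(t)S_0(t')\rangle,$$

where $e$ is a unit lattice vector. With $\|r\|$ the maximum norm, let

$$D^*(n,t)=\max_{\|r\|\le n}D(r,t).$$

The correlation length $L(t)$ is the smallest $n$ such that $D^*(n,t)\ge1/4$. This is the usual half-height width of the equal-time correlation function.

We write $X\lesssim Y$ if $X\le\text{const}\cdot Y$, and $X\asymp Y$ if the reverse inequality also holds. The constants depend only on $d$, $\alpha$ and $p$, and also on $t'$ when $A$ is involved. When exponents exist, they are defined by

$$\rho=t^{-a+o(1)},\qquad A=t^{-b+o(1)},\qquad L=t^{1/z+o(1)}.$$

## III. The Ising and voter models: a reminder

Consider the one-dimensional IM with couplings $P(r)$ and $1<\alpha<2$, quenched to a small positive temperature. Two walls at distance $L$ attract with a force proportional to $L^{-\sigma}$, which leads to $L\propto t^{1/\alpha}$ [11,12]. The interface density, with thermal flips in the bulk neglected, obeys the Porod relation $\rho\propto1/L$. Simulations give $A\propto L^{-1/2}$ [13]. The Ising class is thus characterized by

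$$z=\alpha,\qquad a=\frac1\alpha,\qquad b=\frac1{2\alpha},\tag{4}$$

and the combinations $\rho L$ and $A^2/\rho$ tend to positive constants.

In the VM with $1<\alpha<2$, instead, $\rho$ does not decay at all [3]. Reversed spins are created inside ordered regions whenever one draw lands in a distant domain. The majority rule requires $m$ such draws at once, and we now determine when this suppression is insufficient.

## IV. pVM: exact results

### A. A sum rule for the interface density

Define

$$\Phi(t)=\sum_{r\ne0}\frac{D(r,t)}{|r|^{d+\theta}}.\tag{5}$$

The exponent here is $\theta=m\sigma$, rather than the exponent $\sigma$ of the interaction.

**Theorem 1.** *For any $d$, $\sigma>0$ and $p$, and any translation-invariant initial ensemble, $w(t)\asymp\Phi(t)$ for $t\ge0$. Moreover,*

$$\rho(t)\asymp\sum_{r\ne0}\frac{D(r,t)}{|r|^{d+\theta}}\qquad\text{for all }t\ge1.\tag{6}$$

*Proof.* **Step 1: $w\lesssim\Phi$.** Let $B$ be the set of sites that disagree with $S_0$. Expand $\epsilon_0^m$ as a sum over $m$-tuples of sites of $B$, and single out a site of the tuple closest to the origin. This gives

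$$\epsilon_0^m\le m\sum_{r\in B}P(r)\Big[\sum_{|k|\ge|r|}P(k)\Big]^{m-1}\lesssim\sum_{r\in B}|r|^{-d-m\sigma}.$$

Averaging and using Eq. (3) yields $w\lesssim\Phi$.

**Step 2: $\Phi\lesssim w$.** If $S_0\ne S_r$, every site $k$ disagrees with exactly one of these two spins. For $|k|\ge2|r|$ we have $P(k-r)\ge(2/3)^\alpha P(k)$. Therefore, on this event,

$$\epsilon_0+\epsilon_r\ge(2/3)^\alpha\sum_{|k|\ge2|r|}P(k)\ge2\kappa|r|^{-\sigma}$$

for a constant $\kappa>0$. By translation invariance,

$$D(r,t)\le2\,\mathrm{Prob}\big[\epsilon_0\ge\kappa|r|^{-\sigma}\big].$$

Insert this into Eq. (5) and sum over $r$ before averaging:

$$\Phi\le2\Big\langle\sum_{|r|\ge(\kappa/\epsilon_0)^{1/\sigma}}|r|^{-d-\theta}\Big\rangle\lesssim\langle\epsilon_0^{\theta/\sigma}\rangle=\langle\epsilon_0^m\rangle\le w.$$

**Step 3: from flips to interfaces.** A flip of $S_0$ or $S_r$ reverses their relative sign, so

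$$\partial_tD(r,t)=2w-2\big\langle(w_0+w_r)\,\mathbf 1[S_0\ne S_r]\big\rangle.\tag{7}$$

The average in Eq. (7) lies between $0$ and $2w$, hence $|\partial_tD|\le2w$. Summing over $r$ as in Eq. (5) gives $|\dot\Phi|\lesssim w\lesssim\Phi$. Consequently

$$\Phi(s)\asymp\Phi(t)\qquad\text{for }|t-s|\le1.\tag{8}$$

For $r=e$, Eq. (7) and $w_i\le1$ give $\dot\rho\ge2w-4\rho$. Integrating over the last unit of time, and using Step 2 and Eq. (8), we find

$$\rho(t)\ge2\exp(-4)\int_{t-1}^tw(s)\,ds\gtrsim\Phi(t).$$

The reverse inequality holds because $\rho$ is the term $r=e$ of Eq. (5). ∎

The content of Eq. (6) is that disagreement at any scale $r$ forces a definite density of nearest-neighbor interfaces.

### B. Interface density and correlation length

Let

$$H(R)=\sum_{n=1}^Rn^{-\theta}.$$

For large $R$, this is of order $R^{1-\theta}$ if $\theta<1$, of order $\ln R$ if $\theta=1$, and of order $1$ if $\theta>1$.

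**Corollary 1.** *Under the hypotheses of Theorem 1, for $t\ge1$ and every integer $R\ge1$,*

$$D^*(R,t)\lesssim\rho(t)\,\frac{R}{H(R)}.\tag{9}$$

*In particular, whenever $L=L(t)$ is finite,*

$$\rho(t)\gtrsim\frac{H(L)}{L}\asymp\begin{cases}L^{-\theta},&\theta<1,\\ L^{-1}\ln(1+L),&\theta=1,\\ L^{-1},&\theta>1.\end{cases}\tag{10}$$

*Proof.* We omit the time argument. The function $D$ obeys the triangle inequality $D(r)\le D(k)+D(r-k)$. For $\|r\|\le n$, average this over $\|k\|\le n$ to obtain

$$D^*(n)\le2(2n+1)^{-d}\sum_{\|k\|\le2n}D(k).$$

It follows that

$$\sum_{n\ge1}\frac{D^*(n)}{n^{1+\theta}}\lesssim\sum_{k\ne0}D(k)\sum_{n\ge\|k\|/2}n^{-1-\theta-d}\lesssim\Phi\lesssim\rho.\tag{11}$$

A lattice vector of norm at most $R$ is a sum of $\lceil R/n\rceil$ lattice vectors of norm at most $n$. Thus $D^*(R)\le(2R/n)D^*(n)$ for $n\le R$. The left side of Eq. (11) is then at least $D^*(R)H(R)/(2R)$, which proves Eq. (9). Taking $R=L$ gives Eq. (10). ∎

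The bound (10) is attained, so neither the threshold $\theta=1$ nor the logarithm can be improved in this generality. To see this, take $d=1$ and place walls independently with a small density $1/\ell$. Then $D(r,0)\asymp\min(1,|r|/\ell)$, and so $\Phi(0)\asymp H(\ell)/\ell$. Equations (6) and (8) give

$$\rho(1)\asymp H(\ell)/\ell.$$

Meanwhile $L(1)\asymp\ell$, because $|\partial_tD|\le2w$ is uniformly small for large $\ell$. For $\theta\le1$, an Ising-like state with sharp walls therefore acquires a diverging number of additional interfaces per wall within one Monte Carlo step.

### C. The autocorrelation function

Reference [1] measured $\rho$ and $A$, not $L$. We now relate these two quantities directly.

**Theorem 2.** *Let $d=1$, start from the disordered ensemble, and fix $t'\ge0$. For all $t\ge\max(1,t')$, writing $\rho=\rho(t)$ and $\Lambda=1+\ln(1/\rho)$,*

$$A(t,t')^2\lesssim\begin{cases}\rho^2\Lambda^4,&\theta\le1/2,\\ \rho^{1/\theta},&1/2<\theta<1,\\ \rho/\Lambda,&\theta=1,\\ \rho,&\theta>1.\end{cases}\tag{12}$$

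The last line corresponds to the Fisher–Huse inequality $b\ge a/2$, which the Ising values (4) saturate. The other three lines are strictly stronger.

The proof uses the fact that a rare event is only weakly correlated with any linear function of the spins at time $t'$. Set

$$\psi(u)=u\,[1+\ln(1/u)],$$

which is increasing on $[0,1]$, and denote the $\ell^2$ norm by $\|\cdot\|_2$.

**Lemma.** *For the disordered initial ensemble, any finitely supported real sequence $g$ and any event $E$ of the dynamics,*

$$\Big\langle\mathbf 1_E\,\Big|\sum_ig_iS_i(t')\Big|\Big\rangle\le K\,\|g\|_2\,\psi(\mathrm{Prob}[E]),\qquad K=2(1+t')\exp(pt').\tag{13}$$

This is a dynamical variant of the level-1 inequality [8]. It is proved in Appendix A.

*Proof of Theorem 2.* **Step 1: regularity of the two-time correlation.** Let

$$G(i)=\langle S_i(t)S_0(t')\rangle=\langle S_0(t)S_{-i}(t')\rangle,$$

so that $G(0)=A(t,t')$. For any finitely supported $g$,

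$$\sum_ig_iG(i)=\Big\langle S_0(t)\sum_ig_iS_{-i}(t')\Big\rangle,$$

$$\sum_ig_i\,[G(i+r)-G(i)]=\Big\langle[S_r(t)-S_0(t)]\sum_ig_iS_{-i}(t')\Big\rangle.$$

Apply the Lemma to the first identity with $E$ the certain event, and to the second with $E=\{S_r(t)\ne S_0(t)\}$. Taking the supremum over $\|g\|_2=1$ gives

$$\|G\|_2\le K,\qquad\|G(\cdot+r)-G\|_2\le2K\,\psi(D(r,t)).\tag{14}$$

**Step 2: a sum over scales.** Let $G_j$ be the average of $G$ over $0\le i<2^j$. Then $G_0=A(t,t')$ and

$$G_j-G_{j+1}=2^{-j-1}\sum_{i=0}^{2^j-1}[G(i)-G(i+2^j)].$$

The Cauchy–Schwarz inequality and Eq. (14) give

$$|G_j|\le K2^{-j/2},\qquad|G_j-G_{j+1}|\le K2^{-j/2}\psi(D(2^j,t)).$$

Hence, for every integer $J\ge0$,

$$|A(t,t')|\le K\,2^{-J/2}\Big[1+\sum_{k=1}^{J}2^{k/2}\,\psi\big(D(2^{J-k},t)\big)\Big].\tag{15}$$

**Step 3: choice of $J$.** Since $|A|\le1$, we may assume that $\rho$ is smaller than any given constant.

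*Case $\theta<1$.* Equation (9) gives $D(r,t)\le(r/\ell)^\theta$ for $r\ge1$, with a length $\ell\asymp\rho^{-1/\theta}$. Choose $J$ so that $2^J\le\ell<2^{J+1}$. Then $D(2^{J-k},t)\le2^{-k\theta}$, and Eq. (15) becomes

$$|A|\le K\,2^{-J/2}\sum_{k=0}^J(1+k)\,2^{k(1/2-\theta)}.$$

For $\theta>1/2$ the sum is bounded, so $|A|\lesssim\rho^{1/(2\theta)}$. For $\theta\le1/2$ it is at most $(1+J)^2\,2^{J(1/2-\theta)}$, so $|A|\lesssim\rho\Lambda^2$.

*Case $\theta>1$.* The triangle inequality gives $D(r,t)\le r\rho$. The preceding calculation, with $\theta$ replaced by $1$, yields $|A|\lesssim\rho^{1/2}$.

*Case $\theta=1$.* Equation (9) gives $D(2^j,t)\le c\rho\,2^j/(j+1)$ for a constant $c$. Let $J$ be the largest integer with $c\rho\,2^J/(J+1)\le1$. Then

$$D(2^{J-k},t)\le2^{-k}\frac{J+1}{J-k+1}\le(1+k)2^{-k}.$$

The $k$th term of the sum in Eq. (15) is at most $(1+k)^2\,2^{-k/2}$, so $A^2\lesssim2^{-J}$. Maximality of $J$ means that $2^{J+1}>(J+2)/(c\rho)$. This implies first $J+2\gtrsim\Lambda$, and then $2^{-J}\lesssim\rho/\Lambda$. ∎

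### D. Failure of Ising universality

**Theorem 3.** *Consider the one-dimensional pVM started from the disordered ensemble, with*

$$1<\alpha\le1+\frac1{\lceil p/2\rceil}.$$

*If $\rho(t)\to0$, then for every fixed $t'$*

$$\rho(t)L(t)\to\infty,\qquad\frac{A(t,t')^2}{\rho(t)}\to0.\tag{16}$$

*Hence the Ising law $\rho\propto t^{-1/\alpha}$ excludes both $L\propto t^{1/\alpha}$ and $A\propto t^{-1/(2\alpha)}$. If $\alpha<1+1/\lceil p/2\rceil$, then whenever the exponents exist they satisfy*

$$a\le\frac{\theta}{z},\qquad a\le\max(1,2\theta)\,b.\tag{17}$$

*Proof.* The range of $\alpha$ corresponds to $\theta\le1$. Since $D(r,t)\le|r|\rho$, we have $L\ge1/(4\rho)\to\infty$. Equation (10) then gives $\rho L\gtrsim H(L)\to\infty$. The second limit in Eq. (16) follows from the first three lines of Eq. (12). Taking logarithms in Eqs. (10) and (12) gives Eq. (17). ∎

For $\theta<1$ the violation is by a power of time. The Ising value of $z$ forces $a\le\theta/\alpha$, and the Ising value of $b$ forces $a\le\max(1/2,\theta)/\alpha$. Both bounds are strictly below $1/\alpha$. For $\theta=1$, either $L\propto t^{1/\alpha}$ or $A\propto t^{-1/(2\alpha)}$ forces $\rho\gtrsim t^{-1/\alpha}\ln t$.

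The Ising laws (1) can therefore hold only if $m>1/(\alpha-1)$, that is, only if

$$p\ \ge\ 2\left\lfloor\frac1{\alpha-1}\right\rfloor+1.\tag{18}$$

No finite $p$ reproduces the Ising class for all $\alpha>1$. Table I gives some examples.

| $\alpha$ | Lower bound (18) on $p^*$ | Ising value of $a$ | For $p=3$, if $L\propto t^{1/\alpha}$ |
|---|---|---|---|
| $3/2$ | 5 | $2/3$ | $\rho\gtrsim t^{-2/3}\ln t$ |
| $4/3$ | 7 | $3/4$ | $\rho\gtrsim t^{-1/2}$ |
| $5/4$ | 9 | $4/5$ | $\rho\gtrsim t^{-2/5}$ |
| $11/10$ | 21 | $10/11$ | $\rho\gtrsim t^{-2/11}$ |

*Table I. Consequences of Eqs. (10) and (18) in one dimension.*

## V. pVM: scaling picture

The results above constrain the exponents without computing them. We now give a heuristic argument for their values when $d=1$ and $1<\alpha<2$. It makes two assumptions, which we have not proved.

The first is that a wall has a finite mobility. By symmetry, an isolated wall does not drift. A second wall at distance $L$ changes the outcome of each nearby draw with probability of order $L^{-\sigma}$. Linear response then gives a velocity proportional to $L^{-\sigma}$, and so $L\propto t^{1/\alpha}$, as in the IM.

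The second concerns spins reversed inside a domain. At distance $x$ from a wall one has $\epsilon\sim x^{-\sigma}$, so by Eq. (3) such spins appear at a rate of order $x^{-\theta}$. We assume that each produces, on average, a finite time-integrated number of interfaces. This is natural for $\alpha<2$, where the walls of a droplet attract strongly enough to overcome diffusion. Appendix B proves a weaker statement: in a uniform background, every finite set of reversed spins disappears with probability one.

With these assumptions, each wall carries about $\sum_{x\le L}x^{-\theta}=H(L)$ interfaces. The bound (10) is then saturated, and we predict

$$\rho(t)\propto\begin{cases}t^{-m(\alpha-1)/\alpha},&1<\alpha<1+1/m,\\ t^{-1/\alpha}\ln t,&\alpha=1+1/m,\\ t^{-1/\alpha},&1+1/m<\alpha<2,\end{cases}\qquad(p\ge3).\tag{19}$$

Given the growth law alone, Corollary 1 already proves that $\rho$ is at least this large. The second assumption is needed only for equality. If also $b=1/(2\alpha)$, then Eq. (19) saturates the exponent inequality of Theorem 2 for all $\theta\ge1/2$.

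This picture explains why the effect went unnoticed. The simulations of Ref. [1] with $\alpha>1$ and $p\ge3$ all have $\theta\ge1$, where the correction is at most logarithmic. A clear test would be $p=3$, $\alpha=5/4$, for which Eq. (19) gives $a=2/5$ instead of $4/5$.

## VI. Conclusions

We have derived a sum rule that fixes the interface density of the pVM, up to constants, in terms of the equal-time correlation function. Together with a strengthened Fisher–Huse inequality, it proves that the Ising laws proposed in Ref. [1] fail throughout $1<\alpha\le1+1/\lceil p/2\rceil$. The number of polled spins needed to reproduce them grows at least as $2/(\alpha-1)$ when $\alpha\to1^+$.

The obstruction is not special to one dimension. Corollary 1 rules out the relation $\rho\propto1/L$ in any $d$ for $d<\alpha\le d+1/\lceil p/2\rceil$. This limits the extension to higher dimensions suggested in Ref. [1].

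We expect part of the original picture to survive, since the large domains probably do grow as in the IM. The pVM could then still serve as an inexpensive substitute for it, provided that $L$ is extracted from the correlation function and not from $1/\rho$. Proving that growth law and the upper bound in Eq. (19) remains open. Those two steps would show that the threshold (18) is exact for $1<\alpha<2$. The regime $\alpha\le d$ has not been addressed here.

## Appendix A: Proof of the Lemma

We use a standard exponential-moment method. By homogeneity, take $\|g\|_2=\exp(-pt')/2$. Let $f(S)=\sum_ig_iS_i$, and let $u_s(S)$ be the mean of $f$ at time $s$ when the initial configuration is $S$.

Run two copies of the dynamics with the same update times and draws, initially differing only at site $k$. Let $q_i(s)$ be the probability that they differ at site $i$. After an update they can differ only if a polled spin differs, so

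$$\dot q_i\le-q_i+p\sum_rP(r)\,q_{i+r}.$$

Writing $P$ also for convolution with $P$, we get $q(s)\le\exp(pt'P)\,\delta_k$ for $s\le t'$. The change $\Delta_ku_s$ produced by flipping $S_k$ therefore satisfies

$$|\Delta_ku_s|\le\gamma_k\equiv2\big(\exp(pt'P)\,|g|\big)_k.$$

Convolution with $P$ is a contraction in $\ell^2$, so $\sum_k\gamma_k^2\le1$.

Let $M(s)=\langle\exp u_{t'-s}(S(s))\rangle$. The backward equation for $u$ gives

$$\dot M=\Big\langle\exp(u)\sum_kw_k\big[\exp(\Delta_ku)-1-\Delta_ku\big]\Big\rangle\le M.$$

Here we used $w_k\le1$ and $\exp(y)-1-y\le y^2$ for $|y|\le1$.

At $s=0$ the spins are independent, and $u_{t'}$ has zero mean by up-down symmetry. The bounded-difference inequality [14] gives

$$M(0)\le\exp\Big(\tfrac18\sum_k\gamma_k^2\Big)\le\exp(1/8).$$

Thus $M(t')=\langle\exp f(S(t'))\rangle\le\exp(t'+1/8)$. The same holds for $-f$, so

$$\langle\exp|f(S(t'))|\rangle\le2\exp(t'+1/8)\le\exp(t'+1).$$

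For an event $E$ of probability $v>0$, Jensen's inequality conditioned on $E$ gives

$$\langle\mathbf 1_E\,|f(S(t'))|\rangle\le v\ln\frac{\exp(t'+1)}{v}\le(1+t')\,\psi(v).$$

Restoring the normalization of $g$ yields Eq. (13). ∎

## Appendix B: Finite droplets disappear

**Proposition.** *Let $d=1$ and $\alpha>1$. Suppose that the initial set $B$ of negative spins lies in an interval $I$ of $n$ sites, and let $B_t$ be that set at time $t$. Then $\langle|B_t|\rangle\le n$ for all $t$, and $B_t$ is eventually empty with probability one.*

*Proof.* Evolve all initial sets with the same update times and draws. The majority rule preserves inclusion. It also preserves disjointness, since two disjoint sets cannot each contain $m$ of the same $2m-1$ draws. The sets $(I+kn)_t$, with $k\in\mathbb Z$, are therefore disjoint. By translation invariance,

$$\langle|B_t|\rangle\le\langle|I_t|\rangle=\sum_{i=0}^{n-1}\sum_k\mathrm{Prob}\big[i\in(I+kn)_t\big]\le n.$$

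Suppose now that $|B_t|\le Q$ for some integer $Q$. Since $w_i\le p\,\epsilon_i$, new negative spins appear at a total rate of at most $pQ$. Each negative spin has $\epsilon_i\ge\sum_{|r|>Q}P(r)$, so it flips at a rate bounded away from zero. Extinction within one unit of time thus has a probability bounded below by a positive function of $Q$.

By the Markov property, survival forever requires $|B_t|\to\infty$. By Fatou's lemma and the bound on the mean, this has probability zero. ∎

## References

[1] F. Corberi, S. dello Russo and L. Smaldone, *Ordering kinetics with long-range interactions: interpolating between voter and Ising models*, arXiv:2404.06917.

[2] F. Corberi, E. Lippiello, P. Politi and L. Smaldone, *Coarsening kinetics in spin systems with long-range interactions: from voter to Ising*, arXiv:2510.15410.

[3] F. Corberi and C. Castellano, J. Phys. Complex. **5**, 025021 (2024).

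[4] J. J. Arenzon, F. Corberi, W. G. Dantas and L. Smaldone, *Coarsening in the long-range Persistent Voter Model*, arXiv:2603.14165.

[5] A. D. Rutenberg and A. J. Bray, Phys. Rev. E **51**, 5499 (1995).

[6] D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 373 (1988).

[7] C. Yeung, M. Rao and R. C. Desai, Phys. Rev. E **53**, 3073 (1996).

[8] M. Talagrand, Combinatorica **16**, 243 (1996); R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014), Chap. 5.

[9] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).

[10] P. Berenbrink *et al.*, *On the hierarchy of distributed majority protocols*, arXiv:2205.08203.

[11] A. J. Bray and A. D. Rutenberg, Phys. Rev. E **49**, R27 (1994); A. D. Rutenberg and A. J. Bray, Phys. Rev. E **50**, 1900 (1994).

[12] F. Corberi, E. Lippiello and P. Politi, J. Stat. Phys. **176**, 510 (2019).

[13] F. Corberi, E. Lippiello and P. Politi, *Universality in the time correlations of the long-range 1d Ising model*, arXiv:1904.05595.

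[14] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.
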